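\documentclass{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Man}{Man}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tp}{top}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Manipulation dominates influence:\\ a structural Gibbard-Satterthwaite theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
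\maketitle

\begin{abstract}
The quantitative Gibbard-Satterthwaite theorems of Friedgut, Kalai, Keller and Nisan, of Isaksson, Kindler and Mossel, and of Mossel and R\'acz describe the social choice functions that are almost never manipulable. They give no information once the expected number of manipulating voters reaches one.

We prove a theorem that applies at every level of manipulability. Let $n$ voters rank $k\geq 3$ alternatives independently, according to any fixed distribution of full support. We show that a social choice function is either close to a dictator, or has a \emph{shortlist} of at most two alternatives, depending on the profile, which contains the winner with probability $1-\eps$ and whose total influence is at most a constant times the expected number of manipulating voters. The constant does not depend on $n$. Conversely, a majority vote on any shortlist has a number of manipulators bounded in terms of the influence of the shortlist.

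Lower bounds on manipulation thus reduce to the classical theory of influences. If the expected number of manipulators is bounded, then a committee of bounded size essentially chooses two finalists. For every group of symmetries of the electorate, the least manipulability is of the order of the least influence of an invariant event. Under impartial culture, any rule that elects the Condorcet winner at a rate exceeding $2/k$ by a constant has $\Omega(\sqrt n)$ manipulators in expectation, while the rate $2/k$ can be attained with none.

The proof replaces the resampling of votes by total variation smoothing, a nonlinear operation which turns out to obey similar rules.
\end{abstract}

\section{Introduction}

A voting rule is strategyproof if no voter ever gains by misreporting her preferences. Gibbard~\cite{Gib73} and Satterthwaite~\cite{Sat75} showed that this can only be achieved by giving all the power to one voter, or by discarding all but two of the alternatives. Since neither option is acceptable, some manipulation has to be tolerated, and one would like to know how much.

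Friedgut, Kalai, Keller and Nisan~\cite{FKKN} posed this question for $n$ independent uniform votes on $k$ alternatives. For $k=3$ they showed that a rule which is $\eps$-far from dictators and from two-valued rules has $\Omega(\eps^6)$ manipulating voters in expectation. Isaksson, Kindler and Mossel~\cite{IKM} proved a bound polynomial in $\eps$, $1/n$ and $1/k$ for neutral rules on $k\geq4$ alternatives, and Mossel and R\'acz~\cite{MR} removed the neutrality assumption. Stability theorems for related aggregation problems can be found in Falik and Friedgut~\cite{FF} and Filmus~\cite{Fil}.

These results concern rules for which the expected number of manipulators is far below one. Rules used in practice are very different: for plurality this number is of order $\sqrt n$. Accordingly, Mossel and R\'acz asked which rules minimize manipulation within natural classes, whether $\sqrt n$ is optimal among anonymous rules, and what happens when the votes are not uniform. Behind these questions is a more basic one. Given a budget of $K$ manipulators, where $K$ may grow with $n$, what can a voting rule do?

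In this paper we give an answer, for a fixed number of alternatives. A choice between two alternatives is free, however many voters take part in it. Everything else, that is, the narrowing of the field to two, has to be done by a function of total influence $O(K)$. We first state the result, then discuss its consequences, and finally describe the proof.

\subsection{Basic setup}

A \emph{social choice function} (SCF) is a map $f:S_k^n\to[k]$, where $S_k$ is the set of rankings of the alternatives. Throughout, we fix $k\geq3$ and a probability measure $\mu$ on $S_k$ with $\mu_*:=\min_\pi\mu(\pi)>0$. The coordinates of the profile $\sigma=(\sigma_1,\dots,\sigma_n)$ are independent with law $\mu$. The case of uniform $\mu$ is known as impartial culture.

\begin{definition}[Manipulating voters]
Voter $i$ \emph{can manipulate} at $\sigma$ if there is a profile $\sigma'$, differing from $\sigma$ only in coordinate $i$, such that $\sigma_i$ ranks $f(\sigma')$ above $f(\sigma)$. We write $\Man_i(f)$ for the probability of this event. Thus $\Man(f)=\sum_i\Man_i(f)$ is the expected number of manipulating voters.
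\end{definition}

The manipulation power of~\cite{FKKN}, in which the misreport is also random, lies between $\mu_*\Man_i(f)$ and $\Man_i(f)$.

For a nonempty $H\subseteq[k]$, let $\tp_H(\pi)$ be the member of $H$ that is highest in $\pi$. A \emph{dictator} is a SCF of the form $\tp_H(\sigma_i)$, and a SCF is \emph{two-valued} if it takes at most two values. The distance between two functions is the probability that they differ. The terms $\eps$-close and $\eps$-far refer to this distance.

\begin{theorem}[Gibbard-Satterthwaite~\cite{Gib73,Sat75}]\label{thm:GS}
If $\Man(f)=0$, then $f$ is a dictator or is two-valued.
\end{theorem}

\begin{definition}[Influences]
For any function $\varphi$ on $S_k^n$ let $\Inf_i(\varphi)=\p(\varphi(\sigma)\neq\varphi(\sigma^i))$, where $\sigma^i$ is obtained from $\sigma$ by resampling coordinate $i$. The \emph{total influence} is $\Inf(\varphi)=\sum_i\Inf_i(\varphi)$.
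\end{definition}

\begin{definition}[Shortlists]
A \emph{shortlist} is a map $\varphi$ that assigns to each profile a set of at most two alternatives. It is an \emph{$\eps$-shortlist for $f$} if $\p(f(\sigma)\notin\varphi(\sigma))\leq\eps$.
\end{definition}

\subsection{Our main result}

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $C=C(k,\mu,\eps)$ such that the following holds for every $n$ and every SCF $f:S_k^n\to[k]$. Either $f$ is $\eps$-close to a dictator, or $f$ has an $\eps$-shortlist $\varphi$ with
\[
\Inf(\varphi)\leq C\,\Man(f).
\]
\end{theorem}

There is an easy converse. Given a shortlist $\varphi$, let $f_\varphi$ hold a majority vote between the members of $\varphi(\sigma)$, with fixed conventions for ties and for the empty set. A voter who cannot change the shortlist cannot manipulate, so $\Man(f_\varphi)\leq\Inf(\varphi)/\mu_*$. Note that the influence of $f$ itself cannot be bounded in terms of $\Man(f)$: a majority vote between two fixed alternatives has no manipulators and total influence of order $\sqrt n$.

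Theorem~\ref{thm:main} contains Theorem~\ref{thm:GS}. Moreover, any $\varphi$ is $\Inf(\varphi)$-close to a constant. So a SCF that is $2\eps$-far from dictators and from two-valued functions has $\Man(f)\geq\eps/C$, regardless of $n$.

The core of the proof is the following version, which allows weights and respects symmetries. The term $\max_iw_i$ accounts for dictators.

\begin{theorem}\label{thm:weighted}
For every $\eps>0$ there is a constant $C=C(k,\mu,\eps)$ such that for every $n$, every SCF $f$ and all weights $w_1,\dots,w_n\geq0$, there is an $\eps$-shortlist $\varphi$ for $f$ with
\[
\sum_i w_i\Inf_i(\varphi)\leq C\Big(\max_i w_i+\sum_i w_i\Man_i(f)\Big).
\]
It can be chosen invariant under every permutation of the voters that preserves both $f$ and $w$.
\end{theorem}

\subsection{Discussion}\label{sec:discussion}

We list four consequences, which are proved in Section~\ref{sec:cor}. The positive constants $c$ and $C$ depend only on $k$, $\mu$ and $\eps$.

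\medskip
\noindent\textbf{Voter by voter.} If the shortlist may be chosen at random, then the comparison holds for all voters simultaneously. The only exception is a total of one unit of dictatorial power.

\begin{corollary}\label{cor:voter}
For every SCF $f$ there are numbers $d_i\geq0$ with $\sum_id_i=1$, and a random $\eps$-shortlist $\varphi$ for $f$, such that $\E\Inf_i(\varphi)\leq C(\Man_i(f)+d_i)$ for every $i$.
\end{corollary}

\noindent\textbf{A junta theorem for manipulation.} One way to limit manipulation is to let a small committee nominate two finalists and to put these to a referendum. It turns out that some such committee is unavoidable.

\begin{corollary}\label{cor:junta}
If $K\geq1$ and $\Man(f)\leq K$, then $f$ has an $\eps$-shortlist that depends on at most $e^{CK}$ voters.
\end{corollary}

The exponential is necessary. Under impartial culture, let $K$ voters use their preferences between two fixed alternatives to address one of $2^K$ further voters, whose top choice is elected. Then $\Man(f)\leq K$, and a shortlist depending on at most $2^K/10$ voters misses the winner with probability at least $0.9(1-2/k)\geq0.3$.

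\medskip
\noindent\textbf{The price of listening to the electorate.} A function of the profile is \emph{anonymous} if it is invariant under permutations of the voters. In the next statement $f$ need not be anonymous, or have any other structure.

\begin{corollary}\label{cor:sqrt}
Let $g:S_k^n\to[k]\cup\{*\}$ be anonymous, and let $f$ be a SCF with
\[
\p(f=g)\geq\max_{a,b\in[k]}\p(g\in\{a,b\})+\eps .
\]
Then $1+\Man(f)\geq c\sqrt n$.
\end{corollary}

Taking $g=f$ shows that anonymous rules that are far from two-valued have $\Omega(\sqrt n)$ manipulators, as asked in~\cite{MR}. The corollary also shows that giving up anonymity does not help. For example, assume impartial culture and let $g$ be the Condorcet winner, with $g=*$ if there is none. For large $n$ the probability that $g\neq*$ is bounded away from zero. Hence a rule that elects the Condorcet winner with probability at least $2/k+\eps$, given that one exists, has $\Omega(\sqrt n)$ manipulators. The threshold is sharp, since a majority vote between two fixed alternatives attains $2/k$.

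\medskip
\noindent\textbf{Arbitrary symmetries.} For a group $\Gamma$ of permutations of the voters, let $\iota_\Gamma(\eps)$ be the least total influence of a $\Gamma$-invariant event whose probability lies in $[\eps,1-\eps]$.

\begin{corollary}\label{cor:group}
Every $\Gamma$-invariant SCF that is $\eps$-far from two-valued satisfies $1+\Man(f)\geq c\,\iota_\Gamma(\eps/4k)$. Conversely, if $n\geq C$ and $\iota_\Gamma(\eps)<\infty$, then some $\Gamma$-invariant SCF that is $(\eps/3)$-far from two-valued has $\Man(f)\leq\iota_\Gamma(\eps)/\mu_*$.
\end{corollary}

For instance, if $\Gamma$ is transitive, then the theorem of Kahn, Kalai and Linial~\cite{KKL}, in its version for product spaces~\cite{BKKKL}, gives $\Man(f)=\Omega(\log n)$.

\medskip
\noindent\textbf{What we do not prove.} Our constants come from a compactness argument and are not explicit. In particular, we do not recover the polynomial dependence on $k$ and $\eps$ obtained in~\cite{MR}. We also make no claim about how $f$ decides between the two finalists. That is a question about monotonicity of Boolean functions, where the analogy with influences is known to fail: Dubroff, Nadimpalli and Narayanan~\cite{DNN} construct a function that is far from monotone although each coordinate violates monotonicity with probability $O(1/n)$.

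\subsection{Proof techniques}

If a voter swaps two adjacent alternatives $a$ and $b$, then, barring a manipulation, the outcome can only change between $a$ and $b$. Hence whether some voters are pivotal between $a$ and $b$ is unaffected when \emph{other} voters swap \emph{other} pairs. This observation goes back to Gibbard~\cite{Gib77}, and it drives the analysis of fibers in~\cite{MR}. To use it one resamples many votes at once. When $\Man(f)$ is large this is no longer possible, because a manipulation is almost certain to be met on the way.

\medskip
\noindent\textbf{Cheap functions.} Call a function \emph{cheap} for a given kind of move if its total influence under such moves is $O(1+\Man(f))$. Instead of averaging over the moves, we condition on all the functions that are cheap for them. This is made precise by passing to a limit along a sequence of putative counterexamples. The goal becomes to show that $f$ takes at most two values conditionally on the functions that are cheap for all moves.

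\medskip
\noindent\textbf{Total variation smoothing.} The new conditional expectations are limits of the nonlinear smoothing operator of Rudin, Osher and Fatemi~\cite{ROF}. This operator is an $L^1$ contraction, so smoothing in one direction never increases influences in an independent direction. Moves of the same voter are usually not independent. We get around this by encoding a ranking with independent bits, each of which controls at most one move.

\medskip
\noindent\textbf{Half of the voters suffice.} The smoothing operator barely changes when one voter is left out. So for a fixed profile it has tiny influences \emph{as a function of the set of voters who may move}. Applying Mossel's Gaussian bounds~\cite{Mos10} in this variable, we show that whatever all the voters can bring about, a random half can bring about too. This is a conditional form of the ``It Ain't Over Till It's Over'' theorem of Mossel, O'Donnell and Oleszkiewicz~\cite{MOO}. It lets us apply the observation above to both halves of the electorate, and conclude that the region where $a$ and $b$ are in contention is cheap for all moves.

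\subsection{Organization of the paper}

Section~\ref{sec:prelims} collects the results that we quote. We develop the properties of cheap functions in Section~\ref{sec:cheap}, and show that half of the voters suffice in Section~\ref{sec:half}. We prove Theorem~\ref{thm:weighted} in Section~\ref{sec:shortlist}, Theorem~\ref{thm:main} in Section~\ref{sec:few}, and the corollaries in Section~\ref{sec:cor}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries: definitions and previous technical results}\label{sec:prelims}

\subsection{Adjacent transpositions}

Let $\tau=\{a,b\}$ be a pair of alternatives. If $a$ and $b$ are adjacent in the ranking $\pi$, then $[\tau]\pi$ is the ranking in which they are exchanged; otherwise $[\tau]\pi=\pi$. Let $\cP_\tau$ be the partition of $S_k$ into the sets $\{\pi,[\tau]\pi\}$. The following fact is also used in~\cite{IKM,MR}.

\begin{lemma}\label{lem:swap}
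Let $c\notin\tau$, and let $\sigma'$ be obtained from $\sigma$ by applying $[\tau]$ in coordinate $i$. If exactly one of $f(\sigma)$ and $f(\sigma')$ equals $c$, then voter $i$ can manipulate at $\sigma$ or at $\sigma'$.
\end{lemma}

\begin{proof}
The two outcomes form a pair other than $\tau$, so $\sigma_i$ and $\sigma_i'$ order them in the same way. At the profile that gives the worse outcome, voter $i$ gains by switching to the other.
\end{proof}

The \emph{join} $\cP\vee\cQ$ of two partitions is their finest common coarsening. Any ranking can be sorted into any other by exchanging adjacent pairs on which they disagree. So the join of all the $\cP_\tau$ has a single class. The join of the $\cP_{\tau'}$ with $\tau'\neq\tau$ has two classes, given by the order of the pair $\tau$.

\subsection{Three results on product spaces}

\begin{theorem}[Friedgut~\cite{Fri}; see {\cite[Section 10.3]{OD}} for general product spaces]\label{thm:friedgut}
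Every $u:S_k^n\to\{0,1\}$ is $\eta$-close to a Boolean function of at most $\exp(C(1+\Inf(u))/\eta)$ coordinates, where $C$ depends only on $\mu_*$.
\end{theorem}

In the next two theorems, $(y_i,z_i)$, $1\leq i\leq n$, are i.i.d.\ pairs of bits. The constant $\delta$ depends on $\eps$ and on the law of one pair, but not on $n$.

\begin{theorem}[Reverse hypercontractivity; Mossel, Oleszkiewicz and Sen~\cite{MOS}]\label{thm:RH}
Suppose that all four values of $(y_i,z_i)$ have positive probability. For every $\eps>0$ there is $\delta>0$ such that $\p(y\in A)\geq\eps$ and $\p(z\in B)\geq\eps$ imply $\p(y\in A,\,z\in B)\geq\delta$.
\end{theorem}

\begin{theorem}[Mossel {\cite[Theorem 1.14]{Mos10}}]\label{thm:gauss}
Suppose that $y_i\leq z_i$, that $\p(y_i=1)=p$ and $\p(z_i=1)=q$, and that $0<p<q<1$. For every $\eps>0$ there is $\delta>0$ with the following property. If $g,h:\{0,1\}^n\to[0,1]$ change by at most $\delta$ when one coordinate is changed, and $\E g(y)\geq\eps$ and $\E h(z)\geq\eps$, then $\E[g(y)h(z)]\geq\delta$.
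\end{theorem}

Mossel's theorem applies to all functions of small influences, whenever the correlation of the pair is less than one. Here the correlation is $\sqrt{p(1-q)/(q(1-p))}$. The use of this coupling as a robust sharp threshold theorem appears in Lifshitz~\cite{Lif}.

\subsection{Limits of probability spaces}

We fix a nonprincipal ultrafilter on the index set $\nu=1,2,\dots$, and take all limits in $\nu$ along it. A sequence of finite probability spaces has a limit probability space, its ultraproduct with the Loeb measure~\cite{Loeb,ES}. We use the following standard description.

Every uniformly bounded sequence of functions $u_\nu$ defines a bounded random variable $u$ on the limit space, and every bounded random variable arises in this way. Two sequences define the same variable if and only if their $L^1$ distance tends to zero. Continuous operations commute with the limit, and $\E u=\lim\E u_\nu$. Every event is a limit of events. We identify objects that agree almost surely, and usually suppress the index $\nu$.

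\section{Cheap functions}\label{sec:cheap}

In this section we fix a sequence of electorate sizes $n=n_\nu$ and arbitrary weights $w_i=w_{i,\nu}\geq0$. A \emph{voter space} is a finite probability space $X$ in which all points have positive mass. It does not depend on $\nu$. We write $\bX$ for the limit of the product spaces $X^{n}$.

\subsection{Definitions and change of voter space}

\begin{definition}[Cheap functions]
Let $\cP$ be a partition of $X$. Given a random $x\in X^n$, let $x^i$ be obtained by resampling $x_i$ conditionally on its class in $\cP$. The \emph{cost} of $u:X^n\to\mathbb R$ is
\[
I_\cP(u)=\sum_iw_i\,\E|u(x)-u(x^i)|.
\]
A random variable on $\bX$ is \emph{$\cP$-cheap} if it is the limit of a uniformly bounded sequence of bounded cost. We write $\cL(\cP)$ for the $\sigma$-algebra generated by the $\cP$-cheap variables, and $E_\cP$ for conditional expectation on $\cL(\cP)$. If $\cP$ has a single class, we write simply $\cL$.
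\end{definition}

We write $u\in\cL(\cP)$ when $u$ is measurable with respect to $\cL(\cP)$. The $\cP$-cheap variables form an algebra of bounded functions containing the constants, so they are dense in $L^2(\cL(\cP))$.

We often need to enlarge the voter space. Let $\rho:X'\to X$ be measure preserving. Applying $\rho$ in each coordinate, we regard variables on $\bX$ as variables on $\bX'$. A partition $\cP'$ of $X'$ \emph{lies over} $\cP$ if $\rho$ sends the conditional law on each class of $\cP'$ to the conditional law on a class of $\cP$. For instance, $\rho^{-1}\cP$ lies over $\cP$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $\cP$ refines $\cQ$, then $\cL(\cQ)\subseteq\cL(\cP)$.
\item[(b)] If $\cP'$ lies over $\cP$, then $E_{\cP'}u=E_\cP u$ for every bounded $u$ on $\bX$. In particular, such a $u$ is in $\cL(\cP')$ if and only if it is in $\cL(\cP)$.
\end{enumerate}
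\end{lemma}

\begin{proof}
(a) Compare both $x$ and $x^i$ with a third point, in which coordinate $i$ is resampled within its class in $\cQ$. The triangle inequality gives $I_\cP\leq2I_\cQ$.

(b) The pair $(x',x'^i)$ projects to a pair with the law of $(x,x^i)$. So functions on $X^n$ have the same cost in both spaces, and $\cL(\cP)\subseteq\cL(\cP')$. For a function $v$ on $X'^n$ let $\bar v(x)=\E[v(x')\mid x]$. Given $x$, the points $x'$ and $x^i$ are independent, and the same holds with the two members of each pair exchanged. Hence
\[
\bar v(x)-\bar v(x^i)=\E[v(x')-v(x'^i)\mid x,x^i],
\]
and so $I_\cP(\bar v)\leq I_{\cP'}(v)$. For every $\cP'$-cheap $v$ we therefore have $\E[(u-E_\cP u)v]=\E[(u-E_\cP u)\bar v]=0$.
\end{proof}

\subsection{Total variation smoothing}

Consider any finite probability space, with exchangeable pairs $(x,x^i)$ for $1\leq i\leq n$, and let $I(v)=\sum_iw_i\E|v(x)-v(x^i)|$. For $\lambda>0$, let $R^\lambda u$ be the unique minimizer of the strictly convex function
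\begin{equation}\label{eq:ROF}
v\mapsto\tfrac12\|u-v\|_2^2+\lambda I(v).
\end{equation}
The contraction properties in the next lemma are classical (compare~\cite{CT}); we include the proof.

\begin{lemma}\label{lem:smooth}
\begin{enumerate}
\item[(a)] The map $R^\lambda$ preserves order, fixes constants, and is a contraction in $L^1$ and in $L^\infty$.
\item[(b)] Replacing one weight $w_j$ by zero changes $R^\lambda u$ by at most $2\lambda w_j$ at every point.
\item[(c)] $I(R^\lambda u)\leq\|u\|_2^2/(2\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Computing the subgradient of \eqref{eq:ROF}, we see that $v=R^\lambda u$ if and only if
\begin{equation}\label{eq:opt}
u(x)-v(x)=2\lambda\sum_iw_i\,\E[s_i(x,x^i)\mid x]
\end{equation}
for some antisymmetric functions $s_i$ with values in $[-1,1]$, such that $s_i(x,y)$ is the sign of $v(x)-v(y)$ whenever this difference is nonzero.

(a) Let $v'=R^\lambda u'$, with corresponding functions $s'_i$, and let $D=\{v>v'\}$. By \eqref{eq:opt} and exchangeability,
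\[
\E\big[\big((u-u')-(v-v')\big)\one_D\big]=\lambda\sum_iw_i\,\E\big[(s_i-s_i')(x,x^i)\,(\one_D(x)-\one_D(x^i))\big].
\]
If $x\in D$ and $y\notin D$, then $v(x)-v(y)>v'(x)-v'(y)$, and so $s_i(x,y)\geq s_i'(x,y)$. Hence the right hand side is nonnegative, which gives $\E(v-v')_+\leq\E(u-u')_+$. This proves that $R^\lambda$ preserves order and contracts $L^1$. Clearly $R^\lambda0=0$ and $R^\lambda(u+t)=R^\lambda u+t$ for constants $t$, and the contraction in $L^\infty$ follows.

(b) By \eqref{eq:opt}, $v$ also solves the problem without the $j$th term, with $u$ replaced by $u-2\lambda w_j\E[s_j(x,x^j)\mid x]$. Now use the contraction in $L^\infty$.

(c) Compare with $v=0$ in \eqref{eq:ROF}.
\end{proof}

We write $R^\lambda_\cP$ for this operator when $I=I_\cP$. By part (a), it acts on bounded random variables on $\bX$.

\begin{corollary}\label{cor:limit}
For every bounded $u$ on $\bX$, the variable $R_\cP^\lambda u$ is $\cP$-cheap, and it converges to $E_\cP u$ in $L^2$ as $\lambda\to0$.
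\end{corollary}

\begin{proof}
It is cheap by Lemma~\ref{lem:smooth}. For any cheap $v$, minimality gives $\|u-R^\lambda_\cP u\|_2^2\leq\|u-v\|_2^2+O(\lambda)$. By density, $\limsup_{\lambda\to0}\|u-R^\lambda_\cP u\|_2^2\leq\|u-E_\cP u\|_2^2$. Finally,
\[
\|u-R^\lambda_\cP u\|_2^2=\|u-E_\cP u\|_2^2+\|E_\cP u-R^\lambda_\cP u\|_2^2.\qedhere
\]
\end{proof}

\subsection{Commuting partitions}

We say that $\cP$ and $\cQ$ \emph{commute} if every class of $\cP\vee\cQ$, with its conditional law, is a product probability space $Y\times Z$, in which the classes of $\cP$ are the sets $Y\times\{z\}$ and the classes of $\cQ$ are the sets $\{y\}\times Z$. This is the case, for example, if every point forms a singleton class in at least one of the two partitions.

\begin{lemma}\label{lem:commute}
Suppose that $\cP$ and $\cQ$ commute.
\begin{enumerate}
\item[(a)] If $u\in\cL(\cQ)$ is bounded, then $E_\cP u\in\cL(\cQ)$. This remains true if $\cL(\cP)$ and $\cL(\cQ)$ are defined with different weights.
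\item[(b)] $\cL(\cP)\cap\cL(\cQ)=\cL(\cP\vee\cQ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition on the class in $\cP\vee\cQ$ of every voter. What remains is a product $\prod_iY_i\times\prod_iZ_i$. The minimization that defines $R^\lambda_\cP$ splits over the slices $\prod_iY_i\times\{z\}$, and the smoothing operator is the same on every slice. By Lemma~\ref{lem:smooth}(a),
\[
\|(R^\lambda_\cP u)(\cdot,z)-(R^\lambda_\cP u)(\cdot,z')\|_1\leq\|u(\cdot,z)-u(\cdot,z')\|_1 .
\]
Take $z'$ to be $z$ with coordinate $i$ resampled, average, and sum over $i$ with any weights. We get $I_\cQ(R^\lambda_\cP u)\leq I_\cQ(u)$. So if $u$ is $\cQ$-cheap, then so is $R_\cP^\lambda u$, and $E_\cP u\in\cL(\cQ)$ by Corollary~\ref{cor:limit}. The general case follows by density.

(b) One inclusion is Lemma~\ref{lem:basic}(a). For the other, let $u$ be bounded and in both $\sigma$-algebras, and choose a $\cQ$-cheap $v$ with $\|u-v\|_2<\eta$. Then $\|u-E_\cP v\|_2<\eta$, and so $\|u-R^\lambda_\cP v\|_2<\eta$ for small $\lambda$. By the proof of (a), $R^\lambda_\cP v$ is represented by a single sequence along which both $I_\cP$ and $I_\cQ$ are bounded. Resampling the two factors one after the other shows that $I_{\cP\vee\cQ}\leq I_\cP+I_\cQ$. Hence $R^\lambda_\cP v$ is $(\cP\vee\cQ)$-cheap.
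\end{proof}

\subsection{Arbitrary partitions}

To remove the commutation assumption from Lemma~\ref{lem:commute}(b), we encode a voter by independent bits.

\begin{lemma}\label{lem:bits}
Let $p_0,\dots,p_r$ be positive numbers with sum $1$. There is a function $J$ of finitely many independent bits such that $\p(J=l)=p_l$ for every $l$, and flipping any one bit changes $J$ by at most $1$.
\end{lemma}

\begin{proof}
Let $T$ be the sum of so many fair bits that each value of $T$ has probability less than $\frac12\min_lp_l$. For $1\leq l\leq r$, choose an integer $t_l$ and an independent biased bit $\beta_l$ such that $\p(T\geq t_l+\beta_l)=p_l+\dots+p_r$. Then $p_l\leq\p(t_l\leq T\leq t_{l+1})$ for $1\leq l<r$, so $t_{l+1}\geq t_l+2$. The thresholds $t_l+\beta_l$ are therefore always strictly increasing in $l$, and $J=\#\{l:T\geq t_l+\beta_l\}$ has both properties.
\end{proof}

\begin{proposition}\label{prop:join}
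For any two partitions of a voter space, $\cL(\cP)\cap\cL(\cQ)=\cL(\cP\vee\cQ)$.
\end{proposition}

\begin{proof}
Let $u$ be bounded and in both $\cL(\cP)$ and $\cL(\cQ)$; we must show that $u\in\cL(\cP\vee\cQ)$.

For each class $Z$ of $\cP\vee\cQ$, choose a walk $z_0,\dots,z_r$ that visits every point of $Z$, and in which consecutive points share a class of $\cP$ or of $\cQ$. Divide the conditional mass of each point equally among its visits, and apply Lemma~\ref{lem:bits}. The point $z_J$ is then a function of independent bits, and has the conditional law on $Z$. By adding dummy bits we may assume that the same number $m$ of bits is used for all $Z$. Let $X'$ be the voter space obtained by choosing first $Z$ and then its bits, with null points discarded. Let $\rho:X'\to X$ be the measure preserving map given by $z_J$.

Let $\cB_j$ be the partition of $X'$ according to $Z$ and all bits except the $j$th. Each of its classes is mapped by $\rho$ into a class of $\cP$ or into a class of $\cQ$. Let $\cB_j'$ keep the classes that are mapped into a class of $\cP$ and split the rest into singletons, and let $\cB_j''$ do the opposite. Then $\cB_j'$ refines $\rho^{-1}\cP$ and $\cB''_j$ refines $\rho^{-1}\cQ$. By Lemma~\ref{lem:basic}, $u$ is in $\cL(\cB_j')$ and in $\cL(\cB_j'')$. These two partitions commute and their join is $\cB_j$, so $u\in\cL(\cB_j)$ by Lemma~\ref{lem:commute}(b).

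Since the bits are independent given $Z$, the partition $\cB_1\vee\dots\vee\cB_{j-1}$ commutes with $\cB_j$. By induction, $u\in\cL(\cB_1\vee\dots\vee\cB_m)$. This last partition is $\rho^{-1}(\cP\vee\cQ)$, and Lemma~\ref{lem:basic}(b) concludes the proof.
\end{proof}

\section{Half of the voters suffice}\label{sec:half}

We now give each voter an independent \emph{label}, drawn from a finite probability space $\Lambda$, and allow only voters with certain labels to move.

\begin{definition}[Restricted partitions]
For a partition $\cP$ of $X$ and a set $S\subseteq\Lambda$, let $\cP^S$ be the partition of $X\times\Lambda$ into the sets $Z\times\{\ell\}$ with $Z\in\cP$ and $\ell\in S$, together with singletons.
\end{definition}

Note that $\cP^\Lambda$ lies over $\cP$, that $\cP^S\vee\cP^{S'}=\cP^{S\cup S'}$, and that $\cP^S$ commutes with $\cQ^{S'}$ whenever $S$ and $S'$ are disjoint.

\begin{definition}[Hulls]
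The \emph{$\cP$-hull} of an event $B$ is $\{E_\cP\one_B>0\}$. This is the smallest event in $\cL(\cP)$ that contains $B$.
\end{definition}

\begin{proposition}\label{prop:half}
Suppose that $w_i\leq1$ for all $i$. Let $B$ be an event in $\bX$, and let $S\subseteq\Lambda$ have positive probability. Then the $\cP^S$-hull of $B$ equals its $\cP$-hull.
\end{proposition}

\begin{proof}
For $0<p\leq1$, let $B_p$ be the $\cP^{\{1\}}$-hull of $B$ when the label is a bit of mean $p$. Thus $B_1$ is the $\cP$-hull. By Lemma~\ref{lem:basic}(b), in any label space, the hull corresponding to a set of labels of probability $p$ is the pullback of $B_p$. Let $h_p=\p(B_p\mid\bX)$, which is obtained by averaging over the labels.

For $p<q$, take as the label a pair of bits $y_i\leq z_i$ with means $p$ and $q$. On this common space $B_p\subseteq B_q$, by Lemma~\ref{lem:basic}(a). In particular $h_p\leq h_q$.

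\medskip
\noindent\textbf{Step 1: if $0<p<q<1$, then almost surely $h_p=0$ or $h_q=1$.} Represent $B$ by a sequence of subsets of $X^n$. Let $v_p^\lambda(x,y)$ be the smoothing of $\one_B$ with parameter $\lambda$, when only the voters with $y_i=1$ may move. For fixed $y$, this is the smoothing of $\one_B$ on $X^n$ with weights $w_iy_i$. By Lemma~\ref{lem:smooth}, it takes values in $[0,1]$, and changing one coordinate of $y$ changes it by at most $2\lambda$. Define $v_q^\lambda(x,z)$ in the same way.

For an integer $m$, use Corollary~\ref{cor:limit} to choose $\lambda\leq m^{-2}$ so that both variables are within $m^{-2}$, in $L^2$, of the corresponding conditional expectations of $\one_B$. Put
\[
g_p=\min(1,mv_p^\lambda),\qquad g_q=\min(1,mv^\lambda_q).
\]
As $m\to\infty$, these converge in $L^2$ to $\one_{B_p}$ and $\one_{B_q}$. So their averages over the labels, $\bar g_p$ and $\bar g_q$, converge to $h_p$ and $h_q$. Moreover, changing one label changes $g_p$ and $g_q$ by at most $2/m$.

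Fix $\eps>0$, take $\delta$ from Theorem~\ref{thm:gauss}, and let $m\geq2/\delta$. For each $\nu$ and each fixed $x\in X^n$, apply that theorem to $g_p(x,\cdot)$ and $1-g_q(x,\cdot)$. Averaging over $x$ and taking the limit in $\nu$, we get
\[
\delta\,\p(\bar g_p>\eps,\ \bar g_q<1-\eps)\leq\E[g_p(1-g_q)].
\]
As $m\to\infty$, the right hand side tends to $\p(B_p\setminus B_q)=0$. Hence $\p(h_p>2\eps,\ h_q<1-2\eps)=0$ for every $\eps>0$.

\medskip
\noindent\textbf{Step 2: for a suitable $p$, the hull does not depend on the labels.} The function $q\mapsto\E h_q$ is monotone, so it has a point of continuity $p$ with $0<p<\p(S)$. By Step 1, for $p<q<1$,
\[
\E\big[(1-h_p)\one_{\{h_p>0\}}\big]\leq\E h_q-\E h_p .
\]
Letting $q$ decrease to $p$, we see that $h_p$ takes only the values $0$ and $1$. Thus $B_p$ is an event in $\bX$.

\medskip
\noindent\textbf{Step 3: conclusion.} Cover a circle of length one by finitely many arcs $S_1,\dots,S_r$ of length $p$. Take as labels the intervals into which their endpoints cut the circle. By Step 2, the $\cP^{S_j}$-hull of $B$ is the same event $B_p$ for every $j$. So $B_p\in\cL(\cP^{S_j})$ for every $j$. By Proposition~\ref{prop:join} and Lemma~\ref{lem:basic}(b), $B_p\in\cL(\cP)$. Since $B_p$ contains $B$, it contains $B_1$. But $B_p\subseteq B_{\p(S)}\subseteq B_1$, so all three are equal.
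\end{proof}

\section{Constructing the shortlist}\label{sec:shortlist}

In this section the voter space is $(S_k,\mu)$. We fix a sequence of SCFs $f=f_\nu$ and weights such that
\begin{equation}\label{eq:normal}
\max_iw_i\leq1\qquad\text{and}\qquad\sum_iw_i\Man_i(f)\leq1 .
\end{equation}
Write $F_a=\one[f=a]$ and $E_\tau=E_{\cP_\tau}$. If $c\notin\tau$, then Lemma~\ref{lem:swap} gives $I_{\cP_\tau}(F_c)\leq2\sum_iw_i\Man_i(f)$. Hence
\begin{equation}\label{eq:local}
F_c\in\cL(\cP_\tau)\qquad\text{for all }c\notin\tau .
\end{equation}

\subsection{Contested regions}

Let $\tau=\{a,b\}$. By \eqref{eq:local}, $F_a+F_b\in\cL(\cP_\tau)$, and so $E_\tau F_a+E_\tau F_b=F_a+F_b\in\{0,1\}$. We may therefore define the \emph{contested region} of $\tau$ in either of two ways:
\[
A_\tau:=\{0<E_\tau F_a<1\}=\{0<E_\tau F_b<1\}.
\]
On $A_\tau$ we have $f\in\tau$. Off $A_\tau$ we have $F_a=E_\tau F_a$ and $F_b=E_\tau F_b$. The next lemma is the heart of the proof.

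\begin{lemma}\label{lem:contested}
If $\tau'\neq\tau$, then $A_\tau\in\cL(\cP_{\tau'})$. This remains true if $\cL(\cP_{\tau'})$ is defined with other weights $w'$ that satisfy $\sum_iw'_i\Man_i(f)\leq1$.
\end{lemma}

\begin{proof}
Since $\tau'\neq\tau$, we may assume that $a\notin\tau'$. Give each voter a fair bit as a label. Applying Proposition~\ref{prop:half} to the events $\{f=a\}$ and $\{f\neq a\}$, we get
\[
A_\tau=\big\{0<E_{\cP_\tau^{\{1\}}}F_a<1\big\}.
\]
By \eqref{eq:local}, which holds for $w'$ as well, and by Lemma~\ref{lem:basic}, $F_a\in\cL(\cP_{\tau'}^{\{0\}})$. The partitions $\cP_\tau^{\{1\}}$ and $\cP_{\tau'}^{\{0\}}$ commute, so Lemma~\ref{lem:commute}(a) shows that $A_\tau\in\cL(\cP_{\tau'}^{\{0\}})$. Exchanging the two labels, also $A_\tau\in\cL(\cP_{\tau'}^{\{1\}})$. Now apply Lemma~\ref{lem:commute}(b) and Lemma~\ref{lem:basic}(b).
\end{proof}

\begin{proposition}\label{prop:two}
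Almost surely, at most two of the variables $\bar F_a:=\E[F_a\mid\cL]$ are nonzero.
\end{proposition}

\begin{proof}
By its definition and by Lemma~\ref{lem:contested}, $A_\tau$ lies in $\cL(\cP_{\tau'})$ for every pair $\tau'$. The join of these partitions has a single class, so $A_\tau\in\cL$ by Proposition~\ref{prop:join}. As $f\in\tau$ on $A_\tau$, we get that $\bar F_c=0$ on $A_\tau$ for every $c\notin\tau$.

Let $A_0\in\cL$ be the complement of $\bigcup_\tau A_\tau$. On $A_0$ we have $F_a=E_\tau F_a$ for all $a$ and $\tau$. So $F_a\one_{A_0}\in\cL(\cP_\tau)$ for every $\tau$, and $F_a\one_{A_0}\in\cL$ by Proposition~\ref{prop:join}. Thus $\bar F_a=F_a$ on $A_0$, and exactly one of these variables is nonzero there.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted} concluded}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Suppose that the theorem fails for some $\eps>0$. For each $\nu$ there is then a counterexample $(f,w)$ with $C=\nu$. Its weights are not all zero, and we scale them so that $\max_iw_i+\sum_iw_i\Man_i(f)=1$. Thus \eqref{eq:normal} holds.

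Let $\theta=\eps/(4k)$. Let $u_a=R^\lambda F_a$ be the smoothing with respect to the partition with a single class. By Corollary~\ref{cor:limit} we can fix $\lambda>0$ such that $\sum_a\|u_a-\bar F_a\|_1\leq\theta^2$ in the limit space. The event $G=\{\sum_a|u_a-\bar F_a|<\theta\}$ then has probability at least $1-\theta$.

For each $\nu$ and each $t\in[\theta,2\theta]$, let $H_t(\sigma)=\{a:u_a(\sigma)>t\}$. Averaging over $t$ and using Lemma~\ref{lem:smooth}(c), we find $t=t_\nu$ such that
\begin{equation}\label{eq:cost}
\sum_iw_i\Inf_i(H_t)\leq\frac1\theta\sum_a\sum_iw_i\,\E|u_a(\sigma)-u_a(\sigma^i)|\leq\frac{k}{2\lambda\theta}.
\end{equation}
Let $\varphi(\sigma)=H_t(\sigma)$ if this set has at most two members, and $\varphi(\sigma)=\emptyset$ otherwise. Then $\varphi$ is a shortlist that also satisfies the bound \eqref{eq:cost}. Since the minimizer of \eqref{eq:ROF} is unique, $\varphi$ is invariant under every permutation of the voters that preserves $f$ and $w$.

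On $G$, the set $H_t$ contains every $a$ with $\bar F_a>3\theta$ and no $a$ with $\bar F_a=0$. By Proposition~\ref{prop:two} it has at most two members there. Consequently
\[
\lim_\nu\p(f\notin\varphi)\leq\theta+\sum_a\E\big[F_a\one[\bar F_a\leq3\theta]\big]=\theta+\sum_a\E\big[\bar F_a\one[\bar F_a\leq3\theta]\big]\leq(3k+1)\theta<\eps .
\]
So for some $\nu>k/(2\lambda\theta)$, the map $\varphi$ is an invariant $\eps$-shortlist of weighted influence less than $\nu$. This contradicts the choice of the counterexample.
\end{proof}

\section{Rules with very few manipulators}\label{sec:few}

With all weights equal to one, Theorem~\ref{thm:weighted} gives $\Inf(\varphi)\leq C(1+\Man(f))$. It remains to treat the case when $\Man(f)$ is small. This is where dictators enter. As in~\cite{MR}, we use reverse hypercontractivity to make two fibers meet.

\begin{proposition}\label{prop:few}
Let $f=f_\nu$ be a sequence of SCFs with $\Man(f)\to0$. Then the distance from $f$ to the dictators tends to zero, or the distance from $f$ to the two-valued SCFs tends to zero.
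\end{proposition}

For the rest of the section we fix such a sequence and assume that the first alternative fails. We use two systems of weights. The symbols $\cL$, $E_\tau$ and $A_\tau$ refer to the weights $w_i=1$, for which we may assume \eqref{eq:normal}. We write $\cN(\cP)$ for the $\sigma$-algebra defined with the weights $w'_i=(\Man(f)+1/\nu)^{-1}$. Both \eqref{eq:local} and Lemma~\ref{lem:contested} hold with $\cN$ in place of $\cL$.

\subsection{Live pairs}

The weights $w'_i$ tend to infinity. So by the Efron-Stein inequality, a function that is $\cP$-cheap for them is at $L^2$ distance $o(1)$ from its conditional expectation given the classes of the $\sigma_i$ in $\cP$. Hence every event in $\cN(\cP)$ is a limit of events determined by these classes. Conversely, such events have cost zero.

Call an event \emph{$\tau$-pairwise} if it is a limit of events determined by the voters' preferences on the pair $\tau$. We have the following two facts.
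\begin{enumerate}
\item[(i)] An event is $\tau$-pairwise if and only if it lies in $\cN(\cP_{\tau'})$ for every $\tau'\neq\tau$. This follows from Proposition~\ref{prop:join}.
\item[(ii)] If $\tau\neq\tau'$, then a $\tau$-pairwise event and a $\tau'$-pairwise event, both of positive probability, intersect with positive probability. This follows from Theorem~\ref{thm:RH}, since a ranking can order two distinct pairs in all four ways.
\end{enumerate}

\begin{definition}[Live pairs]
A pair $\tau$ is \emph{live} if for each $a\in\tau$ there is a $\tau$-pairwise event of positive probability on which $f=a$.
\end{definition}

By (ii), at most one pair is live.

\begin{lemma}\label{lem:live1}
If $\p(A_\tau)>0$, then $\tau$ is live.
\end{lemma}

\begin{proof}
Let $\tau=\{a,b\}$, and consider the event $A_\tau\cap\{f=a\}=A_\tau\setminus\{f=b\}$. It has positive probability, because $E_\tau F_a>0$ on $A_\tau$. Every pair $\tau'\neq\tau$ omits $a$ or $b$. So by Lemma~\ref{lem:contested} and \eqref{eq:local}, one of the two descriptions shows that the event is in $\cN(\cP_{\tau'})$. By (i) it is $\tau$-pairwise. The same applies to $b$.
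\end{proof}

\begin{lemma}\label{lem:live2}
Let $j=j_\nu$ be any sequence of voters, and let $H=H(\sigma_{-j})$ be the set of outcomes that voter $j$ can obtain given the other votes $\sigma_{-j}$. Then almost surely $H$ is a singleton or a live pair.
\end{lemma}

\begin{proof}
If $f(\cdot,\sigma_{-j})$ is not the function $\tp_H$, then voter $j$ can manipulate with conditional probability at least $\mu_*$. Since $\Man_j(f)\to0$, almost surely $f(\cdot,\sigma_{-j})=\tp_H$.

Let $\tau=\{a,b\}$, and let $\pi$ be a ranking with $a$ directly above $b$. Almost surely, the two functions
\[
F_a(\pi,\sigma_{-j})-F_a([\tau]\pi,\sigma_{-j})\qquad\text{and}\qquad F_b([\tau]\pi,\sigma_{-j})-F_b(\pi,\sigma_{-j})
\]
are both equal to the indicator of the event that $a,b\in H$ and no member of $H$ is above $a$ in $\pi$. Fixing coordinate $j$ multiplies costs by at most $1/\mu_*$. So the first function is in $\cN(\cP_{\tau'})$ when $a\notin\tau'$, and the second is when $b\notin\tau'$. By (i), the event is $\tau$-pairwise.

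Taking $\pi$ to begin with $a,b$, and then with $c,a,b$, we see that the events $\{a,b\in H\}$ and $\{a,b\in H,\ c\notin H\}$ are $\tau$-pairwise. So $\{a,b,c\in H\}$ is $\{a,b\}$-pairwise, and by symmetry it is also $\{a,c\}$-pairwise. Applying (ii) to this event and its complement, we see that it has probability $0$ or $1$.

If this probability is $1$ for some triple, then $H$ is the union of the triples it contains, and so it is almost surely a fixed set. Then $f$ is almost surely a dictator, which we have excluded. Hence $|H|\leq2$ almost surely. Finally, suppose that $\p(H=\tau)>0$. The event that $H=\tau$ and voter $j$ prefers $a$ to $b$ is $\tau$-pairwise and has positive probability, and $f=a$ on it. The same applies to $b$, so $\tau$ is live.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} concluded}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
Choose a pair $\tau$ such that no other pair is live, and let $c\notin\tau$. It suffices to show that $F_c$ is almost surely constant.

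If $c\notin\tau'$, then $F_c\in\cL(\cP_{\tau'})$ by \eqref{eq:local}. If $c\in\tau'$, then $A_{\tau'}$ is null by Lemma~\ref{lem:live1}, and so again $F_c\in\cL(\cP_{\tau'})$. By Proposition~\ref{prop:join}, $F_c\in\cL$. Also, Lemma~\ref{lem:live2}, applied to the voter with the largest influence on $F_c$, shows that $\max_j\Inf_j(F_c)\to0$.

Let $\eta>0$. Approximate $F_c$ by a cheap function and round the latter at a suitable threshold in $[1/3,2/3]$. This shows that $F_c$ is $\eta$-close to a Boolean function of bounded total influence. By Theorem~\ref{thm:friedgut}, it is $2\eta$-close to a function of a set $J$ of boundedly many voters. Since its influences vanish, $F_c$ is also $o(1)$-close to a function of the voters outside $J$. These two functions are independent, so the variance of $F_c$ is $O(\eta)$. As $\eta$ is arbitrary, $F_c$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
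Suppose that $f_\nu$ is a counterexample with $C=\nu$, for each $\nu$. By Theorem~\ref{thm:weighted}, $\nu\Man(f_\nu)<C'(1+\Man(f_\nu))$ for a constant $C'$, and so $\Man(f_\nu)\to0$. No $f_\nu$ is $\eps$-close to a dictator. So by Proposition~\ref{prop:few}, some $f_\nu$ is $\eps$-close to a two-valued SCF. It then has a constant $\eps$-shortlist, whose influence is zero. This is a contradiction.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:voter}]
Consider the finite zero-sum game in which one player picks a voter $i$, and the other picks an $\eps$-shortlist $\varphi$ for $f$ and a voter $j$. The payoff to the first player is $\Inf_i(\varphi)-C\Man_i(f)-C\one[i=j]$. Against a mixed strategy $w$, the second player can take $\varphi$ from Theorem~\ref{thm:weighted} and a voter $j$ of largest weight, which makes the expected payoff at most zero. By the minimax theorem, some random $(\varphi,j)$ achieves this against every $i$. Put $d_i=\p(j=i)$.
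\end{proof}

In the remaining proofs, $\varphi$ is an $(\eps/4)$-shortlist given by Theorem~\ref{thm:weighted} with all weights equal to one. Thus $\Inf(\varphi)\leq C(1+\Man(f))$. Each indicator $v_a=\one[a\in\varphi]$ satisfies $\Inf(v_a)\leq\Inf(\varphi)$.

\begin{proof}[Proof of Corollary~\ref{cor:junta}]
Apply Theorem~\ref{thm:friedgut} with $\eta=\eps/(2k)$ to each $v_a$. This gives a set-valued function of at most $e^{CK}$ voters that is $(\eps/2)$-close to $\varphi$. Replace its value by the empty set wherever it has more than two members.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sqrt}]
Fix $a$, and let $u=\one[g=a]$. Let $\bar v$ be the average of $v_a$ over all permutations of the voters. Since $u$ is anonymous, $\Cov(v_a,u)=\Cov(\bar v,u)$. Reveal the votes one at a time, and let $\Delta_i$ denote the $i$th martingale difference. Then
\[
\E|\Delta_i\bar v|\leq\E|\bar v(\sigma)-\bar v(\sigma^i)|\leq\Inf(\varphi)/n .
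\]
Given the first $i-1$ votes, $u$ is a symmetric function of $n-i+1$ votes. Its centered projections onto the individual votes are orthogonal and have equal norms. So the conditional second moment of $\Delta_iu$ is at most $1/(n-i+1)$, and $|\Delta_iu|\leq(\mu_*(n-i+1))^{-1/2}$. Therefore
\[
\Cov(v_a,u)=\sum_i\E[\Delta_i\bar v\,\Delta_iu]\leq\frac{2\Inf(\varphi)}{\sqrt{\mu_*n}}.
\]
Summing over $a$, and using that $\varphi$ has at most two members, we get
\[
\p(f=g)\leq\frac\eps4+\sum_a\p(a\in\varphi,\ g=a)\leq\frac\eps4+\max_{a,b}\p(g\in\{a,b\})+\frac{2k\Inf(\varphi)}{\sqrt{\mu_*n}}.
\]
By the hypothesis, the last term is at least $3\eps/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
We may take $\varphi$ to be $\Gamma$-invariant. If no $\E v_a$ lies in $[\eps/4k,1-\eps/4k]$, then $\varphi$ is $(\eps/4)$-close to a constant, and $f$ is $(\eps/2)$-close to two-valued. So some $\E v_a$ does lie in this interval, and $\iota_\Gamma(\eps/4k)\leq\Inf(v_a)\leq C(1+\Man(f))$.

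For the converse, let $A$ be an event attaining $\iota_\Gamma(\eps)$, and let $T$ be the number of voters who prefer alternative $1$ to alternative $2$. For large $n$ every value of $T$ has probability at most $\eps/3$. So we can choose $t$ such that $A\cap\{T>t\}$ and $A\cap\{T\leq t\}$ both have probability at least $\eps/3$. Elect $1$ on the first event, $2$ on the second, and $3$ off $A$. Only a voter who can change $\one_A$ can manipulate, so $\Man(f)\leq\Inf(\one_A)/\mu_*$.
\end{proof}

\section{Open problems}\label{sec:open}

We end with some questions that our method leaves open.
\begin{itemize}
\item Under impartial culture, can the constant in Theorem~\ref{thm:main} be taken polynomial in $k$ and $1/\eps$? An explicit bound of any kind would be of interest.
\item Theorem~\ref{thm:main} compares the expected number of manipulators with the expected number of voters who can change the shortlist. Does the same comparison hold for other moments, or for the probability that these numbers are nonzero? Our proof relies on an $L^1$ contraction, which is special to the first moment.
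\item Which anonymous rule is the least manipulable? Corollary~\ref{cor:sqrt} gives the order of magnitude but not the leading constant.
\item For which correlated distributions of the votes does a shortlist of small influence exist?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BKKKL} J.~Bourgain, J.~Kahn, G.~Kalai, Y.~Katznelson and N.~Linial. The influence of variables in product spaces. \emph{Israel J. Math.} 77 (1992), 55--64.

\bibitem{CT} M.~G. Crandall and L.~Tartar. Some relations between nonexpansive and order preserving mappings. \emph{Proc. Amer. Math. Soc.} 78 (1980), 385--390.

\bibitem{DNN} Q.~Dubroff, S.~Nadimpalli and B.~Narayanan. A counterexample to a directed KKL inequality. arXiv:2210.02035, 2022.

\bibitem{ES} G.~Elek and B.~Szegedy. A measure-theoretic approach to the theory of dense hypergraphs. \emph{Adv. Math.} 231 (2012), 1731--1772.

\bibitem{FF} D.~Falik and E.~Friedgut. Between Arrow and Gibbard-Satterthwaite; a representation theoretic approach. \emph{Israel J. Math.} 201 (2014), 247--297.

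\bibitem{Fil} Y.~Filmus. Classification aggregation: a quantitative impossibility theorem. arXiv:2605.17136, 2026.

\bibitem{Fri} E.~Friedgut. Boolean functions with low average sensitivity depend on few coordinates. \emph{Combinatorica} 18 (1998), 27--35.

\bibitem{FKKN} E.~Friedgut, G.~Kalai, N.~Keller and N.~Nisan. A quantitative version of the Gibbard-Satterthwaite theorem for three alternatives. \emph{SIAM J. Comput.} 40 (2011), 934--952.

\bibitem{Gib73} A.~Gibbard. Manipulation of voting schemes: a general result. \emph{Econometrica} 41 (1973), 587--601.

\bibitem{Gib77} A.~Gibbard. Manipulation of schemes that mix voting with chance. \emph{Econometrica} 45 (1977), 665--681.

\bibitem{IKM} M.~Isaksson, G.~Kindler and E.~Mossel. The geometry of manipulation: a quantitative proof of the Gibbard-Satterthwaite theorem. \emph{Combinatorica} 32 (2012), 221--250.

\bibitem{KKL} J.~Kahn, G.~Kalai and N.~Linial. The influence of variables on Boolean functions. In \emph{Proc. 29th FOCS} (1988), 68--80.

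\bibitem{Lif} N.~Lifshitz. Hypergraph removal lemmas via robust sharp threshold theorems. \emph{Discrete Analysis}, 2020.

\bibitem{Loeb} P.~A. Loeb. Conversion from nonstandard to standard measure spaces and applications in probability theory. \emph{Trans. Amer. Math. Soc.} 211 (1975), 113--122.

\bibitem{Mos10} E.~Mossel. Gaussian bounds for noise correlation of functions. \emph{Geom. Funct. Anal.} 19 (2010), 1713--1756.

\bibitem{MOO} E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171 (2010), 295--341.

\bibitem{MOS} E.~Mossel, K.~Oleszkiewicz and A.~Sen. On reverse hypercontractivity. \emph{Geom. Funct. Anal.} 23 (2013), 1062--1097.

\bibitem{MR} E.~Mossel and M.~Z. R\'acz. A quantitative Gibbard-Satterthwaite theorem without neutrality. \emph{Combinatorica} 35 (2015), 317--387.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

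\bibitem{ROF} L.~I. Rudin, S.~Osher and E.~Fatemi. Nonlinear total variation based noise removal algorithms. \emph{Physica D} 60 (1992), 259--268.

\bibitem{Sat75} M.~A. Satterthwaite. Strategy-proofness and Arrow's conditions: existence and correspondence theorems for voting procedures and social welfare functions. \emph{J. Econom. Theory} 10 (1975), 187--217.

\end{thebibliography}

\end{document}
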